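# The difference between $s^\sharp$ and Rasmussen's invariant

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Twice the smooth slice genus of a knot $K\subset S^3$ is bounded below by two integers of similar construction. One is Rasmussen's $s(K)$, which comes from Khovanov homology [Ras]. The other is Kronheimer and Mrowka's $s^\sharp(K)$, which comes from instanton homology. The main theorem of [KM3] asserts that
$$s^\sharp(K)=s(K)\quad\text{for all knots }K. \tag{1}$$

**The assertion (1) is false, so no proof of it can be given.** Gong found that it fails for the trefoil [Gong], and the authors withdrew it in a corrigendum. This paper gives a short disproof, shows that no approximate version of (1) holds, and reproves the genus bound that survives.

**Theorem 1.1** (Gong). *The right-handed trefoil $T$ has $s^\sharp(T)\le 1$ and $s(T)=2$.*

One might hope that the two invariants differ by a bounded amount. In fact the value of $s^\sharp$ places no restriction on the even integer $s$.

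**Theorem 1.2.** *Let $D$ be the $2$-twisted positive Whitehead double of $T$. For every knot $J$,*
$$s^\sharp(J\# D)=s^\sharp(J),\qquad s(J\# D)=s(J)+2 .$$
*Hence, for every $J$ and every $n\in\mathbb Z$, some knot has $s^\sharp=s^\sharp(J)$ and $s=s(J)+2n$.*

We derive this from a genus bound in which the only hypothesis on the 4-manifold is that it induces a non-zero map on framed instanton homology. Call a surface with boundary $K\subset S^3\subset\partial X$ *null-homotopic* if it can be homotoped in $X$, relative to $K$, into $S^3$.

**Theorem 1.3.** *Let $X$ be a connected oriented cobordism from a closed connected 3-manifold $Y$ to $S^3$. Suppose that, for some choice of bundle and base path, the map*
$$I^\sharp(X):I^\sharp(Y;\mathbb Q)\to I^\sharp(S^3;\mathbb Q)=\mathbb Q$$
*is non-zero. If $K\subset S^3$ bounds a connected, oriented, properly embedded, null-homotopic surface $\Sigma\subset X$, then for every knot $J$,*
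$$s^\sharp(J\# K)\le s^\sharp(J)+2g(\Sigma).$$

A special case is the genus bound for $s^\sharp$ proved in [KM3].

**Corollary 1.4.** *Let $X$ be a compact, connected, oriented, negative-definite 4-manifold with boundary $S^3$ and $b_1=0$. If $K$ bounds a surface $\Sigma\subset X$ as above, then $s^\sharp(K)\le 2g(\Sigma)$. If also $b_2(X)=0$, then $|s^\sharp(K)|\le 2g(\Sigma)$. The latter holds for every connected oriented surface bounding $K$ in a homotopy 4-ball.*

Corollary 1.1 of [KM3] claimed the one-sided bound for $s$, as a consequence of (1). It would imply that $s$ cannot detect an exotic 4-ball. We neither prove nor disprove that claim, which is known for punctured connected sums of $\overline{\mathbb{CP}}{}^2$ [MMSW]. The proof of Theorem 1.2 does show that Theorem 1.3 fails with $s$ in place of $s^\sharp$.

**Earlier work.** The proof of Theorem 1.1 uses Gong's comparison of a handle with a double point. We omit the non-vanishing theorem for complex curves, with which she obtains the exact value $s^\sharp(T)=1$, and we replace the mod 4 gradings by a determinant.

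Theorem 1.3 extends the argument of [KM3, §5], whose idea goes back to [Kr]. Hedden and Raoux use a similar non-vanishing hypothesis in Heegaard Floer theory [HR]. The knot $D$ is Hedden and Ording's example with $s\ne2\tau$ [HO].

We have not found Theorem 1.2 in the literature, though its unboundedness conclusion is predicted by a conjecture in [DISST]. That paper constructs a homomorphism $\tilde s$ with $|s^\sharp-2\tilde s|\le1$ and conjectures that $\tilde s=\tau$. Theorem 1.2 gives $\tilde s(D)=0$, so (1) cannot be repaired by using $2\tilde s$ either.

From [KM3] we use only the definition of $s^\sharp$. Corollary 1.4 also needs a calculation of Donaldson when $\pi_1(X)\neq1$, as it does in [KM3]. We claim no simplification of that step, and the three theorems do not depend on it.

## 2. The Rasmussen invariant

We need three facts about $s$.

1. It is a homomorphism from the concordance group to $2\mathbb Z$ [Ras].
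2. On a positive knot it equals twice the genus, so $s(T)=2$ [Ras].
3. $s(D)=2$ [HO, Theorem 1.1]. This rests on a computer calculation of Khovanov homology.

We also need two features of the standard diagram of $D$. Changing one positive crossing in the clasp unknots it. Cutting the clasp by one oriented band move gives two oppositely oriented copies of $T$, parallel in the framing $+2$.

## 3. The instanton invariant

### 3.1 Local systems and cobordism maps

Let $R=\mathbb Q[[\lambda]]$ be the completion of $\mathbb Q[u^{\pm1}]$ at $u=1$, where $\lambda^2=u^{-1}(u-1)^2$. Write $\sim$ for equality up to a unit of $R$. Thus $1-u^2\sim\lambda$.

Each 3-manifold $Y$ carries a framed base point and an $SO(3)$ bundle. Each cobordism $X$ carries a bundle and a framed path $\gamma$ joining the base points. Framed instanton homology is defined by placing an auxiliary Hopf link at the base point and extending it along $\gamma$ [KM2]. We write $I^\sharp(Y)$ for this homology with rational coefficients.

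For a knot $K$ in a ball in $Y$, let $I(Y,K)$ be the framed singular instanton homology with the local system of $R$-modules given by the holonomy along $K$ [KM1]. It is finitely generated over $R$. We omit $Y$ when it is $S^3$, and put $I'(K)=I(K)/\text{torsion}$.

A *cobordism of knots* will be a connected oriented immersed surface $S\subset X$, with transverse double points, that avoids the tube containing the Hopf link. Let $g(S)$ be its genus and $p(S)$ its number of positive double points. Changing a negative crossing to a positive one traces out an annulus with $p=1$. The opposite change traces out an annulus with $p=0$.

We use the following established properties.

**(A) Functoriality** [KM1, KM2]. A cobordism of knots induces a map $\psi(S)$. Up to units, these maps respect composition, and the product cobordism induces the identity.

**(B) Local moves** [KM1, Proposition 5.2]. A positive twist move or a finger move multiplies $\psi(S)$ by $1-u^2$. A negative twist move leaves it unchanged. These formulae are local and hold in any $X$.

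**(C) The unknot.** The module $I(U)$ is free of rank 2. If $\Phi$ is the standard genus-one cobordism from $U$ to $U$ and $\phi=\psi(\Phi)$, then
$$\det\phi\sim\lambda^2,\qquad \phi\not\equiv0\pmod\lambda .$$
The determinant is computed in [KM1, §5]. Modulo $\lambda$ the local system is trivial, and $\phi$ is the composite of Khovanov's coproduct and product, which sends $v_+$ to $2v_-$ [KM2, §8].

**(D) Excision** [KM2, §5]. There is an isomorphism $I(Y,J)\cong I^\sharp(Y)\otimes_{\mathbb Q}I(J)$. Under it, a product annulus $[0,1]\times J$ running alongside $\gamma$ induces $I^\sharp(X)\otimes1$, up to a unit. The excision tori are disjoint from $J$, so the local system does not affect the argument (compare [Gong, §3.1]).

Some of our references use a $T^3$ summand in place of the Hopf link. Excision identifies the two models compatibly with cobordisms, and we pass freely between them.

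**Lemma 3.1.** *Let $S$ and $S'$ be cobordisms of knots in $X$ that are homotopic relative to the boundary, in the complement of the Hopf tube. Then, modulo torsion,*
$$\lambda^{p(S')}\psi(S)\sim\lambda^{p(S)}\psi(S').$$
*In $[0,1]\times S^3$, this applies to any two cobordisms with the same ends and the same genus.*

*Proof.* A generic homotopy is a sequence of isotopies, twist moves, finger moves and their inverses [FQ, Chapter 1]. After $\lambda$ is inverted, (B) shows that none of these changes $\lambda^{-p(S)}\psi(S)$, up to units of $R$. For the last statement, the complement of the Hopf tube in $[0,1]\times S^3$ is contractible. ∎

### 3.2 Determinants and the definition of $s^\sharp$

Crossing changes give immersed annuli in $[0,1]\times S^3$ from $U$ to $K$ and back. By Lemma 3.1, both composites induce non-zero scalars modulo torsion. So $I'(K)$ is free of rank 2, and both annuli induce maps with non-zero determinant.

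For a cobordism $S$ from $K_0$ to $K_1$ in $[0,1]\times S^3$, set
$$\delta(S)=\operatorname{ord}_\lambda\det\big(\psi(S):I'(K_0)\to I'(K_1)\big)\ \ge0 .$$

In [KM3], one takes an embedded $S$ from $U$ to $K$. In graded bases, $\psi(S)$ is diagonal or antidiagonal, with entries of orders $m_+$ and $m_-$. The invariant is defined to be $2g(S)-m_+-m_-$, that is,
$$s^\sharp(K)=2g(S)-\delta(S).$$

**Lemma 3.2.** *This number is independent of $S$. For every immersed cobordism $S$ from $K_0$ to $K_1$ in $[0,1]\times S^3$,*
$$s^\sharp(K_1)-s^\sharp(K_0)=2g(S)+2p(S)-\delta(S). \tag{2}$$

*Proof.* Call the right-hand side $e(S)$. It is additive under composition, and $e(\Phi)=0$ by (C). By Lemma 3.1, it depends only on the ends and the genus of $S$.

Fix an immersed annulus $A$ from $U$ to $K$. Any genus-$g$ cobordism $S$ from $U$ to $K$ has $e(S)=e(A\circ\Phi^g)=e(A)$. This finite number is therefore $s^\sharp(K)$. The general case of (2) follows by composing $S$ with a cobordism from $U$ to $K_0$. ∎

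In particular $s^\sharp(U)=0$. Since $\delta\ge0$, applying (2) in both directions shows that $s^\sharp$ is a concordance invariant.

## 4. Failure of the equality

### 4.1 The trefoil

*Proof of Theorem 1.1.* One crossing change gives an annulus $A$ from $U$ to $T$ with $p(A)=1$. A punctured Seifert surface gives an embedded cobordism $F$ from $U$ to $T$ of genus one. Lemma 3.1, applied to $A\circ\Phi$ and $F$, says that
$$\psi(A)\,\phi\sim\lambda\,\psi(F).$$
Since $\phi$ is not divisible by $\lambda$, the map $\psi(A):I'(U)\to I'(T)$ is not invertible. So $\delta(A)\ge1$, and (2) gives $s^\sharp(T)=2-\delta(A)\le1$, whereas $s(T)=2$. ∎

*Remark.* The corrigendum locates the error in Lemma 4.4 of [KM3]. There a cycle $b$ is replaced by $\tilde b=\lambda^lb-d^\sharp\beta$ in order to improve its filtration level. But $[a_k]=\lambda^{k+m}[b]$ then gives only $[a_{k+l}]=\lambda^{k+m}[\tilde b]$. The exponent $m$, which had to be preserved, has dropped by $l$.

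### 4.2 Surfaces in a cobordism

*Proof of Theorem 1.3.* Choose a tube $N\cong[0,1]\times B^3$ around $\gamma$, disjoint from $\Sigma$. Let it contain the Hopf tube and, beside that, a product annulus $C=[0,1]\times J$. Joining $C$ to $\Sigma$ by a band near the outgoing end gives an embedded cobordism $\Sigma_J$ from $J\subset Y$ to $J\#K\subset S^3$.

We first arrange that the null-homotopy of $\Sigma$ avoids $N$. Let $X_0$ be the closure of $X\setminus N$. The side $[0,1]\times S^2$ of the tube, together with $S^3\cap X_0$, forms a 3-ball $B\subset X_0$. Since $B$ is contractible, the inclusion of the side extends to a map $N\to B$. This defines a retraction $X\to X_0$ that carries $S^3$ into $B$.

Composing with this retraction, we homotope $\Sigma$ into $B$ within $X_0$, relative to $K$. As $B$ is contractible, we can continue to an immersed surface in a collar of $S^3\cap X_0$. Thus $\Sigma_J$ is homotopic, away from the Hopf tube, to a composite $S\circ C$. Here $S$ is an immersed cobordism of genus $g(\Sigma)$ from $J$ to $J\#K$ in $[0,1]\times S^3$. By Lemma 3.1,
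$$\psi(S)\,\psi(C)\sim\lambda^{p(S)}\psi(\Sigma_J)\quad\text{modulo torsion.}$$

By (D) and the hypothesis on $X$, the map $\psi(C):I(Y,J)\to I(J)$ is surjective. The image of $\psi(S)$ therefore lies in $\lambda^{p(S)}I'(J\#K)$. The rank is 2, so $\delta(S)\ge2p(S)$, and (2) gives
$$s^\sharp(J\#K)-s^\sharp(J)\le2g(\Sigma). \qquad ∎$$

### 4.3 The Whitehead double

Let $Y_n$ denote $n$-surgery on $T$. Let $X$ be the 2-handle cobordism from $Y_2$ to $S^3$ that undoes the surgery.

**Lemma 4.1.** *For a suitable bundle, $I^\sharp(X)\ne0$.*

*Proof.* Floer's exact triangle [Sca, Theorem 2.1 and §7] contains the segment
$$I^\sharp(Y_1)\longrightarrow I^\sharp(Y_2)\xrightarrow{\ I^\sharp(X)\ }I^\sharp(S^3),$$
for suitable bundles. The manifold $Y_1$ is the Poincaré sphere, so $\dim I^\sharp(Y_1)=1$ [Sca, Corollary 1.7]. The Euler characteristic of $I^\sharp(Y_2)$ is $|H_1(Y_2)|=2$, for any bundle [Sca, Corollary 1.4]. So the first map is not surjective, and the second is non-zero. ∎

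**Lemma 4.2.** *The knot $D$ bounds a null-homotopic embedded disk in $X$.*

*Proof.* The cocore of the 2-handle is a disk with boundary $T\subset S^3$, and it induces the framing $+2$. Take two parallel cocores with opposite orientations and join them by the band described in Section 2. The result is an embedded disk with boundary $D$ whose class in $H_2(X,S^3)$ is zero.

Viewed from its outgoing end, $X$ is a collar on $S^3$ with one 2-handle attached. Hence $\pi_2(X,S^3)\cong H_2(X,S^3)$, and the disk is null-homotopic. ∎

*Proof of Theorem 1.2.* The two lemmas and Theorem 1.3 give $s^\sharp(J\#D)\le s^\sharp(J)$. Changing a positive crossing in the clasp gives an annulus from $J\#D$ to $J$ with $p=0$. So (2) gives the reverse inequality $s^\sharp(J)\le s^\sharp(J\#D)$. The formula for $s$ follows from Section 2.

Both invariants depend only on the concordance class. Both formulae may therefore be iterated in either direction, and the class $[J]+n[D]$ has the stated invariants for every $n\in\mathbb Z$. ∎

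## 5. Negative-definite manifolds

### 5.1 Counting flat connections

The remaining input is Donaldson's connected-sum calculation [Don], which is also the analytic input to [KM3, §5]. We state it in the form needed and recall how the count goes.

**Proposition 5.1.** *Let $Z$ be a closed, connected, oriented 4-manifold with $b_1=b_2^+=0$. Let $W=([0,1]\times S^3)\#Z$, with the trivial bundle. Then $I^\sharp(W)$ is multiplication by $\pm|H_1(Z;\mathbb Z)|$.*

Since $b_1=b_2^+=0$, the zero-dimensional moduli space on $W$ has energy zero. The cylinder with its Hopf link carries a single flat connection, which is irreducible and regular. The flat connections on $W$ therefore correspond to homomorphisms $\pi_1(Z)\to SU(2)$. If $Z$ is simply connected there is just one. It is regular because $H^1(Z;\mathbb R)=H^+(Z;\mathbb R)=0$, and this proves the proposition in that case.

In general one stretches the neck and uses Donaldson's holonomy perturbations on $Z$. The irreducible solutions on $Z$ have formal dimension $-3$ and disappear. Each central character of $H_1(Z)$ gives one regular point. Each pair of characters $\chi\ne\chi^{-1}$ gives a 2-sphere of gluing parameters, whose obstruction bundle has Euler number 2. Donaldson's comparison of orientations shows that all these contributions have the same sign. Their total is the number of characters, which is $|H_1(Z;\mathbb Z)|$.

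### 5.2 Proof of Corollary 1.4

By general position, some small ball in $X$ misses both $\Sigma$ and its null-homotopy. Removing that ball gives a cobordism $W$ as in Proposition 5.1, with $Z=X\cup B^4$. Since $I^\sharp(W)\ne0$, Theorem 1.3 with $J=U$ gives $s^\sharp(K)\le2g(\Sigma)$.

If $b_2(X)=0$, the same reasoning applies to $X$ with its orientation reversed. There the concordance inverse $-K$ bounds a null-homotopic surface of genus $g(\Sigma)$. Taking $J=K$ in Theorem 1.3 gives
$$0=s^\sharp(K\#-K)\le s^\sharp(K)+2g(\Sigma).$$
Finally, a homotopy ball is contractible, so every surface in it is null-homotopic. ∎
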